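# Bosonic duals of spin gauge theories in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that gauging fermion parity in a 2+1 dimensional gauge theory gives another gauge theory, and we find its group and level. The initial group $G$ is any compact Lie group, connected or not, and its spin Chern–Simons level is arbitrary. Such a level is a virtual real vector bundle $V$. The sum over spin structures equals the path integral of a bosonic Chern–Simons theory for an extension of $G$ by $\mathrm{Spin}(N)$, at level $\frac12 p_1(V-W)$, where $W$ is the vector representation. This correspondence is a bijection. We also find the least number of additional gauge fields that can replace the sum. It never exceeds five, and it is zero precisely when $V$ is orientable with rank divisible by 16. Assuming the multi-flavor Majorana–boson duality, we then obtain a dual with only scalars and bosonic Chern–Simons terms for the $\mathbb Z_2^f$ gauging of every gauge theory with fermions. The bosonization formula and the duality extend to spin$_c$ and other twisted spin structures.

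## 1 Introduction

Fermions in 2+1 dimensions can be related to bosons in two ways. The first is to gauge the fermion parity $\mathbb Z_2^f$, by summing over the spin structures $\eta$ [2,3],

$$Z_b=\frac12\sum_\eta Z_f[\eta]. \tag{1.1}$$

The second is flux attachment, where scalars are coupled to a dynamical Chern–Simons field [4,5]. Cappelli and Villa [1] compared the two maps and composed them. For the free Dirac and Majorana fermions they found the infrared dualities

$$\sum_\eta \text{Dirac}\ \longleftrightarrow\ \mathrm U(1)_4+\phi\ (\text{charge }2), \tag{1.2}$$

$$\sum_\eta \text{Majorana}\ \longleftrightarrow\ \frac{\big(\mathrm{Spin}(N)_{-1}+\phi\big)\times \mathrm{Spin}(N)_1}{\mathbb Z_2}. \tag{1.3}$$

They proposed extending the method to other dualities.

In (1.2) the spin sum has replaced the gauge group by a double cover. In (1.3) it has doubled the number of gauge fields. In this work we find the rule behind both cases and establish it for all gauge theories.

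**Sum over spin structures**

A spin Chern–Simons level for a compact group $G$ is a virtual real vector bundle $V$, whose rank $r$ is the gravitational level. Denote the exponentiated action by $\Theta_\eta[V;a]$. Our first result is that, for every $G$-connection $a$,

$$\frac12\sum_\eta\Theta_\eta[V;a]=\int_{\hat a\to a}\mathcal D\hat a\ e^{\,i\,\mathrm{CS}_{\hat\lambda}(\hat a)},\qquad \hat\lambda=\tfrac12p_1(V-W), \tag{1.4}$$

up to a bosonic gravitational counterterm. The field $\hat a$ is a connection for an explicit extension

$$1\to \mathrm{Spin}(N)\to\hat G\to G\to1,\qquad N=r \bmod 16,$$

and $\hat\lambda\in H^4(B\hat G,\mathbb Z)$ is an ordinary bosonic level. Thus $\mathbb Z_2^f$ gauging is itself realized by Chern–Simons fields. We characterize the pairs $(\hat G,\hat\lambda)$ that arise and invert the map. We also determine, for every $(G,V)$, the smallest dimension of a group that can replace $\mathrm{Spin}(N)$.

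**Dualities with fermions**

Now add Majorana fermions in any real representation $R$ of $G$. Our second result is the duality

$$\sum_\eta\big(G_V+\psi\text{ in }R\big)\ \longleftrightarrow\ \hat G_{\hat\lambda}+\phi\text{ in }W\otimes R,\qquad N\ge \dim R+2. \tag{1.5}$$

The group and level are the same as in (1.4), so no further gauge fields are needed. The right-hand side involves neither spinors nor a spin structure.

Several cases of (1.4) are known. Jenquin defined spin Chern–Simons actions through real representations and found their dependence on $\eta$ [6]. He also showed that the spin sum turns $\mathrm{SO}(3)$ into $\mathrm{SU}(2)$ [7]. Abelian theories were studied in [8], orthogonal groups in [9,10], and finite groups in [2,3,11]. The idea of tensoring with $\mathrm{SO}(N)_1$ before summing comes from [9,12].

The closest earlier work is that of Barkeshli, Chen, Hsin and Manjunath [13]. They describe the bosonic shadow of an invertible phase as $\mathrm{Spin}(N)_1$ coupled to $G$ backgrounds, with the phase specified by cochains that solve obstruction equations. This is the physical picture behind (1.4). We add a single compact gauge group with a closed formula for its integral level, the inverse map, the optimal bounds, and the duality (1.5). For trivial $G$, the spin versions of (1.5) are contained in [10]. Gauging flavor symmetries to generate dualities is a standard device [4,5,14].

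The results have different status. The double-cover formula of Section 3.1 and the bijection of Section 3.3 are exact statements about classical actions. Equation (1.4) and the bounds also use established properties of pure Chern–Simons theory. Equation (1.5) is conditional on the multi-flavor form of the conjectured duality [15,16] that underlies (1.3). We verify its massive phases without that assumption.

Section 2 describes spin Chern–Simons actions. Section 3 derives (1.4), its inverse and the bounds. Section 4 derives (1.5) and gives examples. Appendix A treats twisted spin structures.

## 2 Spin Chern–Simons actions

### 2.1 Levels as real vector bundles

Spacetime $X$ is a closed, connected, oriented Riemannian three-manifold. Let $E$ be a real vector bundle of rank $r$ on $X$, with an orthogonal connection. Let $\xi_\eta(E)$ be one half of the sum of the eta invariant and the number of zero modes of the Dirac operator coupled to $E$. We set

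$$\Theta_\eta[E]=e^{i\pi\xi_\eta(E)}=\exp 2\pi i\int_Y\Big(\frac{p_1(E)}2-r\,\frac{p_1(TY)}{48}\Big). \tag{2.1}$$

The second expression holds whenever the data extend to a spin manifold $Y$ with $\partial Y=X$. It follows from the Atiyah–Patodi–Singer theorem [17], since the index is even. The definition extends multiplicatively to virtual bundles, and an integer denotes the trivial bundle of that rank.

If $W$ is the vector representation of $\mathrm{SO}(N)$, then $\Theta[k(W-N)]$ is the action of $\mathrm{SO}(N)_k$. The factor $\Theta[-1]$ is the invertible theory with chiral central charge $c=1/2$. By the signature theorem,

$$\gamma\equiv\Theta_\eta[16]$$

does not depend on $\eta$. It is the bosonic counterterm $(E_8)_{-1}$.

Representations need not provide all levels, so we use bundles on the classifying space. Let $B_G$ be the five-skeleton of $BG$, and define the group of levels by

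$$\mathrm{Lev}(G)=KO(B_G)=[BG,\ \tau_{\le4}(\mathbb Z\times BO)]. \tag{2.2}$$

Here $\tau_{\le4}$ retains the homotopy groups $\pi_0,\dots,\pi_4=\mathbb Z,\mathbb Z_2,\mathbb Z_2,0,\mathbb Z$. The two descriptions agree because $\pi_5$ of $BO$ vanishes.

This group contains all spin Chern–Simons terms. Those are classified by the Anderson dual of spin bordism, $(I_{\mathbb Z}\Omega^{\rm Spin})^4(BG)$ [18]. The spin orientation of $KO$ and its Anderson self-duality [19] map (2.2) to this group. The map is an isomorphism on the five homotopy groups above, and hence it is an isomorphism.

A level $V$ has a rank $r$ and Stiefel–Whitney classes $w_1,w_2$. The first is the same as a character $\det V:G\to\{\pm1\}$, and it describes the Majorana-chain layer of the action. If $w_1=w_2=0$, there is also the spin characteristic class

$$\lambda(V)=\tfrac12p_1(V)\in H^4(BG,\mathbb Z).$$

In this way, bosonic levels are identified with the levels having $r=w_1=w_2=0$. Weighting (1.1) with $\mathrm{SO}(\nu)_1$ amounts to $V\to V-\nu$, so all sixteen spin sums of [9,12] are included.

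When $V$ is a virtual representation, its action is (2.1) for the associated bundle. In general, thicken $B_G$ to a manifold, and choose connections $a_u$ on the universal bundle and $\nabla$ on $V$. There is a unique invariant quadratic form $\Phi$ such that $\frac12p_1(\nabla)-\Phi(F_u)=dC$. The three-form $C$ is unique up to exact terms, because $H^3(BG,\mathbb R)=0$. For a connection $a$ with classifying map $f$, the action is

$$\Theta_\eta[V;a]=\Theta_\eta[f^*V]\ \exp 2\pi i\int_X\big(\mathrm{cs}_\Phi(a,f^*a_u)-f^*C\big), \tag{2.3}$$

where $\mathrm{cs}_\Phi$ is the transgression form between the two connections. By (2.1), the variations of the two factors cancel under changes of $f$, $a_u$ and $\nabla$. The action is multiplicative in $V$ and natural under group homomorphisms. The second factor does not involve $\eta$.

### 2.2 Dependence on the spin structure

We need two properties of levels of rank zero. The first was proved by Jenquin [6]. For $s\in H^1(X,\mathbb Z_2)$,

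$$w_1(V)=0\quad\Longrightarrow\quad\Theta_{\eta+s}[V;a]=\Theta_\eta[V;a]\,(-1)^{\int_X s\cup w_2(V)}. \tag{2.4}$$

His statement applies to every oriented class of rank zero in $KO(X)$, and therefore to $f^*V$.

The second property is

$$w_1(V)=w_2(V)=0\quad\Longrightarrow\quad\Theta_\eta[V;a]=e^{\,i\,\mathrm{CS}_{\lambda(V)}(a)}, \tag{2.5}$$

where the right side is the bosonic action of Dijkgraaf and Witten [20]. Indeed, a spin bundle on a three-manifold is trivial, so $f^*V$ extends to a spin filling $Y$. Then (2.1) is the usual Chern–Simons invariant of $f^*\nabla$ for the class $\lambda$. The second factor in (2.3) converts it into the invariant of $a$.

### 2.3 The $\mathrm{SO}(N)_1$ theory

The $\mathrm{SO}(N)_1$ theory is invertible, with partition function $\Theta[-N]$ [4,9]. We need this fact in the presence of a charge-conjugation background. Fix a real line bundle $L$, and integrate over $\mathrm O(N)$ connections whose vector bundle $W$ has determinant $L$. For $N\ge2$,

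$$\int_{\det W=L}\mathcal DW\ \Theta_\eta[\pm W]=1. \tag{2.6}$$

This is Eq. (1.4) of [10] for $K=1$ and $B^{\mathcal M}=0$. Note that $\Theta[W]$ includes both the gravitational counterterm and the $\mathbb Z_2$ counterterm of that reference.

The dependence on $L$ can be checked directly for odd $N$ and for $N=2$, which are the only cases needed in Section 3.4. For odd $N$, write $W=W_0\otimes L$ with $W_0$ oriented. Then $\Theta_\eta[W]=\Theta_{\eta+w_1(L)}[W_0]$, and (2.6) reduces to the case of trivial $L$.

For $N=2$, the dependence on $L$ is a class in $\mathbb Z_8$, which is detected on the round $\mathbb{RP}^3$ with nontrivial $L$ [21]. The integral is Gaussian, and its only saddle is $W=1\oplus L$. The Dirac spectrum for this bundle is that of $S^3$, which is symmetric and has no zero modes. Hence $\Theta[1\oplus L]=1$. The one-loop phase also vanishes, because $\mathbb{RP}^3$ has an orientation-reversing isometry preserving $L$. The class is therefore zero.

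## 3 $\mathbb Z_2^f$ gauging by Chern–Simons fields

### 3.1 The double cover

We begin with a compact group $H$ and a level $U$ of rank $16m$ with $w_1(U)=0$. The class $w_2(U)\in H^2(BH,\mathbb Z_2)$ defines a central extension

$$1\to\mathbb Z_2\to\hat H\to H\to1. \tag{3.1}$$

The pullback of $U$ to $\hat H$ has $w_2=0$, so $\lambda(U)\in H^4(B\hat H,\mathbb Z)$ is defined.

Fix an $H$-connection $b$ and a reference spin structure $\eta_0$. Apply (2.4) to $U-16m$. By Poincaré duality, the sum over $\eta$ vanishes unless $w_2(U)=0$ on $X$. In that case it equals $|H^1(X,\mathbb Z_2)|\,\Theta_{\eta_0}[U;b]$.

The same condition decides whether $b$ lifts to $\hat H$. When it does, there are $|H^1(X,\mathbb Z_2)|$ lifts $\hat b$. By naturality and (2.5), each of them obeys $\gamma^m e^{i\mathrm{CS}_{\lambda(U)}(\hat b)}=\Theta_{\eta_0}[U;b]$. We have thus shown

$$\frac12\sum_\eta\Theta_\eta[U;b]=\gamma^m\ \frac12\sum_{\hat b\to b}e^{\,i\,\mathrm{CS}_{\lambda(U)}(\hat b)}. \tag{3.2}$$

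Each lift has automorphism group $\mathbb Z_2$ over $b$. The weight $1/2$ on the right is therefore the one required by the $\hat H$ gauge theory measure.

### 3.2 General level

Now let $V$ be any level of $G$, with rank $r$. We reduce it to the previous case by inserting the trivial theories (2.6).

Choose integers $N_i\ge2$ and signs $\epsilon_i$ such that

$$r-\sum_i\epsilon_iN_i=16m.$$

Let $W_i$ be the vector representations of the corresponding orthogonal groups, and define

$$H=\Big\{(g,h_1,h_2,\dots)\in G\times \mathrm O(N_1)\times\mathrm{SO}(N_2)\times\cdots\ :\ \det h_1=\det V(g)\Big\},$$

$$U=V-\sum_i\epsilon_iW_i. \tag{3.3}$$

The level $U$ has rank $16m$, and the determinant condition gives $w_1(U)=0$. Let $\hat G$ be the double cover (3.1) of $H$, and put $\hat\lambda=\lambda(U)$.

An $H$-connection over $a$ consists of the fields $W_i$, with $\det W_1=\det V$. Equation (2.6) therefore gives, for each $\eta$,

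$$\Theta_\eta[V;a]=\int_{b\to a}\mathcal Db\ \Theta_\eta[U;b].$$

We sum over $\eta$ inside the integral and use (3.2). The sum over lifts combines with the integral over $b$ into the integral over $\hat G$-connections. The result is the **bosonization formula**

$$\boxed{\ \frac12\sum_\eta\Theta_\eta[V;a]=\gamma^m\int_{\hat a\to a}\mathcal D\hat a\ e^{\,i\,\mathrm{CS}_{\hat\lambda}(\hat a)}\ } \tag{3.4}$$

The integral is a gauge theory for the kernel $K$ of $\hat G\to G$. On $\prod_i\mathrm{SO}(N_i)$, the extension class restricts to $\sum_iw_2(W_i)$. Hence $K$ is the product of the $\mathrm{Spin}(N_i)$ with their central $\mathbb Z_2$ subgroups identified, and the levels are $-\epsilon_i$.

A single factor with $\epsilon_1=1$ and $N_1=r \bmod 16$ is always allowed. It gives $K=\mathrm{Spin}(N_1)$ and proves (1.4). If $r=0\bmod16$ and $w_1(V)=0$, we can omit all the $W_i$, and then $K=\mathbb Z_2$.

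Equation (3.4) holds at fixed $a$. We may multiply it by any functional of $a$ that is independent of $\eta$, and then integrate. It thus applies with arbitrary scalar matter, Yang–Mills terms and Wilson lines, and also with the nonlocal kernel of the loop model of [1]. Any factor of $G$ can be kept as a background.

### 3.3 Fermionization

The central $\mathbb Z_2$ in (3.1) generates the dual one-form symmetry. To turn on its background, add to $G$ a non-dynamical $\mathrm U(1)$ with line bundle $\mathcal B$, and replace $V$ by $V+\mathcal B-2$.

By (2.4), the new factor realizes the coupling $(-1)^{\int\eta\cup B}$ of [1,2], with $B=c_1(\mathcal B)\bmod2$. Every $B$ occurs, since $H^3(X,\mathbb Z)$ has no torsion. The four-dimensional form of this factor is $\pi\int c_1^2$, which displays the anomaly $\pi\int B\cup B$. Formula (3.4) now computes $Z_b[\mathcal B]$ as an integral over bundles with $w_2(U)=B$. Choosing one $\mathcal B$ for each $B$, orthogonality of characters gives

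$$Z_f[\eta]=\frac{2}{|H^2(X,\mathbb Z_2)|}\sum_BZ_b[\mathcal B]\ \Theta_\eta[2-\mathcal B].$$

The inverse map also has a simple form on Lagrangians. Fix $N\ge5$, and consider triples made of:

- an extension $1\to\mathrm{Spin}(N)\to\hat G\xrightarrow{\ \pi\ }G\to1$ of compact Lie groups;
- a real representation $W$ of $\hat G$ restricting to the vector representation of $\mathrm{Spin}(N)$;
- a class $\hat\lambda\in H^4(B\hat G,\mathbb Z)$ restricting to level $-1$ on $\mathrm{Spin}(N)$.

**The construction (3.3) is a bijection between levels of $G$ of rank $N$ and isomorphism classes of such triples.** Its inverse is given by

$$\pi^*V=W+\hat\lambda, \tag{3.5}$$

where $\hat\lambda$ is regarded as a level of rank zero.

To prove this, note that the fiber $B\mathrm{Spin}(N)$ of $B\hat G\to BG$ is three-connected, with $\pi_4=\mathbb Z$. Automorphisms of $\mathrm{Spin}(N)$ act trivially on this group. The relative cohomology of $(BG,B\hat G)$ thus vanishes up to degree four, and $H^5(BG,B\hat G;\mathbb Z)=\mathbb Z$. Since the homotopy groups in (2.2) stop at degree four, the long exact sequence of the pair becomes

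$$0\to\mathrm{Lev}(G)\xrightarrow{\ \pi^*\ }\mathrm{Lev}(\hat G)\to\mathbb Z.$$

The last map reads the level on $\mathrm{Spin}(N)$. For $W+\hat\lambda$ this is $1-1=0$, so (3.5) has a unique solution $V$. A triple built from (3.3) obeys (3.5) by construction, and the map is therefore injective.

Conversely, start from any triple and solve (3.5). Then $\det V=\det W$ on $\hat G$. It follows that $\hat g\mapsto(\pi(\hat g),W(\hat g))$ maps $\hat G$ onto the group $H$ of (3.3), with kernel $\mathbb Z_2$.

The kernel of $H^2(BH,\mathbb Z_2)\to H^2(B\hat G,\mathbb Z_2)$ is generated by the class of this extension. The class $w_2(V-W)$ lies in the kernel by (3.5), and it is nonzero on $\mathrm{SO}(N)$. So it is the extension class. Finally, (3.5) gives $\lambda(V-W)=\hat\lambda$, and the original triple is recovered.

### 3.4 The minimal number of gauge fields

We now ask whether a different construction could use fewer fields. Call a *presentation* of $(G,V)$ any extension $\hat G$ of $G$ by a compact Lie group $K$, with a bosonic level that is nondegenerate on the Lie algebra of $K$, such that (3.4) holds for some $m$. The equality is understood as an equivalence of theories with background $a$, including their lines. It thus remains valid whatever matter is coupled to $G$.

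**The smallest dimension of $K$ among all presentations is the following.**

| $r \bmod 16$ | $0$, $w_1=0$ | $0$, $w_1\ne0$ | $\pm1$ | $\pm2$ | $\pm3$ | $\pm4$ | $\pm5$ | $\pm6$ | $\pm7$ | $8$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\min\dim K$ | 0 | 2 | 4 | 1 | 3 | 2 | 4 | 3 | 5 | 4 |
| choice of $\epsilon_iN_i$ | none | $2,-2$ | $3,-2$ | $2$ | $3$ | $2,2$ | $3,2$ | $2,2,2$ | $3,2,2$ | $2,2,2,2$ |

The last row shows that these values are attained by (3.3), reversing all signs for negative $r$. It remains to prove the lower bounds.

Set $a=0$. The left side of (3.4) is then $\mathrm{Spin}(N)_{-1}$ with $N=r\bmod16$, up to powers of $\gamma$. This theory has $c=-r/2\bmod8$, and its simple lines have dimension $1$ or $\sqrt2$ [22]. On the right side, the central charge of the $K$ theory depends only on the Lie algebra and the level [23],

$$c=\sigma+\sum_j\frac{k_j\dim\mathfrak k_j}{|k_j|+h_j}. \tag{3.6}$$

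Here $\sigma$ is the signature of the Abelian level matrix, and the sum runs over the simple factors, with dual Coxeter numbers $h_j$.

*Even $r\neq0 \bmod 16$.* Equation (3.6) gives $|c|\le\dim K$. Taking the representative with $|r|\le8$, we find $\dim K\ge|r|/2$, as in the table.

*Odd $r$.* The central charge is half-integer, so $K$ has a non-Abelian Lie algebra. If $\dim K\le4$, this algebra is $\mathfrak{su}(2)$ or $\mathfrak{su}(2)\oplus\mathfrak u(1)$. The number $3|k|/(|k|+2)$ is half-integer only for $|k|=2$ and $|k|=10$.

The value 10 is excluded as follows. The adjoint of $\mathfrak{su}(2)$ is a representation of $K$. All $K$-bundles on $S^3$ are trivial, so its unknot expectation value is the same as in $\mathrm{SU}(2)_{10}$, namely $1+\sqrt3$. This is not an integer combination of $1$ and $\sqrt2$.

Hence $|k|=2$. Dimension three gives $c=\pm\frac32$, and dimension four gives $c=\pm\frac12$ or $\pm\frac52$. These correspond to $r=\pm3$ and to $r=\pm1,\pm5$. The remaining case $r=\pm7$ needs $\dim K\ge5$.

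*The case $r=0\bmod16$ with $w_1(V)\ne0$.* A one-dimensional $K$ has $c=\pm1$ and is excluded. Suppose that $K$ is finite. On $S^3$ the two sides of (3.4) have moduli $1/2$ and $1/|K|$, so $K=\mathbb Z_2$.

Choose $g\in G$ with $\det V(g)=-1$. Take the flat torus $T^3$, with holonomy $g$ on the first circle and trivial holonomy on the others. Then $f^*V=r+L-1$, where $L$ is the Möbius bundle of the first circle. The second factor in (2.3) is trivial, and $\gamma=1$.

The Dirac spectrum on $T^3$ is symmetric, with two zero modes for the periodic spin structure and none otherwise. Thus $\Theta_\eta[1]=-1$ for exactly one $\eta$. Since $\Theta_\eta[L]=\Theta_{\eta+w_1(L)}[1]$, the factor $\Theta_\eta[L-1]$ equals $-1$ for exactly two of the eight spin structures. The left side of (3.4) is therefore $(6-2)/2=2$.

On the right side there are eight lifts. The holonomies of each lie in the Abelian group generated by a lift of $g$ and the central element. Each lift is therefore pulled back from a two-torus, and its bosonic Chern–Simons action vanishes. The right side equals $8/2=4$, a contradiction. Hence $\dim K\ge2$.

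This completes the proof of the table. In particular, a finite cover of $G$ suffices if and only if $r=0\bmod16$ and $w_1(V)=0$. Abelian Chern–Simons fields suffice if and only if $r$ is even.

## 4 Bosonic duals of gauge theories with fermions

### 4.1 The Majorana–boson duality

Let $Z_\psi[R;\eta]$ be the partition function of Majorana fermions in a real bundle $R$ of rank $n$. We regularize it so that it tends to $1$ for large positive mass and to $\Theta_\eta[-R]$ for large negative mass. The conjectured duality of [15,16] reads

$$Z_\psi[R;\eta]\ \longleftrightarrow\ \int_{\det W=L}\mathcal DW\ \Theta_\eta[-W]\ Z_\phi[W\otimes R],\qquad N\ge n+2. \tag{4.1}$$

Here $W$ has rank $N$, and $Z_\phi$ describes real scalars with quartic interactions tuned to the transition. The fermion mass matrix maps to the scalar one.

The left side does not depend on $L$, because charge conjugation acts trivially at the fixed point. The counterterm for $L$ was determined in [10], and flavor backgrounds are discussed in [24]. For $n=1$ and trivial $L$, (4.1) is the duality used in [1]. It is the only conjecture in this Section.

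### 4.2 Gauging fermion parity

Consider a $G$ gauge theory with level $V$ and Majorana fermions in a real representation $R$. Dirac fermions are included by regarding their representation as real. Further scalars can be present as spectators. As usual, we gauge $G$ weakly in the fixed-point theory (4.1).

We are free to choose $N$ and $L$ in (4.1). We take

$$N\ge n+2,\qquad r-N=16m,\qquad L=\det V.$$

With this choice, the fields $a$ and $W$ form a connection $b$ for the group $H$ of (3.3), with a single orthogonal factor. The total Chern–Simons level is $U=V-W$, so

$$Z_f[\eta]\ \longleftrightarrow\ \int\mathcal Db\ \Theta_\eta[V-W;b]\ Z_\phi[W\otimes R].$$

The scalar factor does not depend on $\eta$, and (3.2) applies directly. We obtain the **general duality**

$$\boxed{\ \frac12\sum_\eta\int\mathcal Da\ \Theta_\eta[V;a]\,Z_\psi[R;\eta]\ \longleftrightarrow\ \gamma^m\int\mathcal D\hat a\ e^{\,i\,\mathrm{CS}_{\hat\lambda}(\hat a)}\,Z_\phi[W\otimes R]\ } \tag{4.2}$$

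This is (1.5). The same $\mathrm{Spin}(N)$ field attaches flux to the scalars and performs the sum over spin structures. The congruence on $N$ absorbs the gravitational level, and the choice of $L$ absorbs the Majorana-chain layer.

### 4.3 Massive phases

We can test (4.2) without assuming (4.1). Split $R=R_+\oplus R_-$ into $G$-invariant parts, and give them large masses of opposite sign. On the fermionic side, the level becomes $V-R_-$.

On the bosonic side, the scalars in $W\otimes R_-$ condense with maximal rank [15,16]. Their expectation value embeds $R_-$ into $W$. Thus $W=R_-\oplus W'$, where $W'$ has rank at least two, and

$$\det W'=\det(V-R_-),\qquad V-W=(V-R_-)-W'.$$

The unbroken group and its level are exactly those that (3.3) assigns to $V-R_-$. By (3.4), the two sides agree for every $G$-connection. All the phases reached by large $G$-invariant masses therefore match, including their background responses.

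### 4.4 Dualities with scalars on both sides

Reversing the orientation flips the sign of the fermion mass and multiplies $Z_\psi$ by $\Theta[R]$. Hence the theory with data $(V,R)$ is the mirror image of the theory with data $(R-V,R)$ and opposite mass.

Denote the right side of (4.2) by $\mathcal T_N(V,R)$, and mirror images by a bar. Applying (4.2) to both descriptions gives

$$\mathcal T_N(V,R)\ \longleftrightarrow\ \overline{\mathcal T_{N'}(R-V,R)},\qquad N=r,\quad N'=n-r\ \bmod16, \tag{4.3}$$

for $N,N'\ge n+2$. Both Lagrangians now contain only bosonic fields and bosonic levels. The Higgs phase of one is the unbroken phase of the other, as in particle–vortex duality. For trivial $G$, this relates $\mathrm{Spin}(N)_{-1}$ and $\mathrm{Spin}(N')_{1}$, each with $n$ vector scalars, whenever $N+N'=n\bmod16$.

### 4.5 Examples

**Dirac fermion.** The flux-attached scalar has $G=\mathrm U(1)_a\times\mathrm U(1)_A$ and $V=L_a\otimes L_A-L_A$. This level is oriented and has rank zero, with $w_2=c_1(L_a)\bmod2$. The double cover sets $a=2\hat a$. In terms of first Chern classes, the level is

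$$\hat\lambda=\tfrac12\big((2\hat a+A)^2-A^2\big)=2\hat a^2+2\hat aA.$$

This is the action $\frac4{4\pi}\hat a\,d\hat a+\frac2{2\pi}\hat a\,dA$ with a scalar of charge two, and (1.2) is recovered.

**Majorana fermion.** The scalar side of (4.1) has $G=\mathrm{SO}(N)$ and a level of rank $-N$. Using (3.3) with $N_1=N$ and $\epsilon_1=-1$ reproduces (1.3). The second factor in (1.3) can be dropped when $N=0\bmod16$, which leaves $\mathrm{Spin}(N)_{-1}$ with one vector scalar. The table shows that it cannot be replaced by a finite group for any other $N$.

**Disconnected groups.** Let $E$ be the vector representation of $\mathrm O(M)$. The theory $\mathrm O(M)^0_{k,\ell}$ of [10] has

$$V=k(E-\det E-M+1)+\ell(\det E-1).$$

Here $r=0$ and $w_1(V)=\ell\,w_1(E)$. For even $\ell$ the spin sum is given by a double cover. For odd $\ell$ no finite cover works, and exactly two Abelian fields are needed.

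These fields can be written explicitly. For the choice $(2,-2)$, the fluxes $x,y$ of $W_1,W_2$ obey $x=y\bmod2$. In the variables $u=(y+x)/2$ and $v=(y-x)/2$, the level on $K$ is $(y^2-x^2)/2=2uv$. Reflections send $x\to-x$ and exchange $u$ with $v$. This is the toric code with its electric–magnetic exchange gauged, in agreement with [11,13].

**Adjoint fermion.** Take $G=\mathrm{SO}(3)$ with one Majorana fermion in the adjoint $R$, and $V=k(R-3)$. We can choose $N=16$. For odd $k$, the extension class is $w_2(R)+w_2(W)$, and (4.2) gives

$$\sum_\eta\big(\mathrm{SO}(3)_k+\psi_{\rm adj}\big)\ \longleftrightarrow\ \frac{\mathrm{SU}(2)_{2k}\times\mathrm{Spin}(16)_{-1}}{\mathbb Z_2}+\phi\text{ in }(\mathbf 3,\mathbf{16}).$$

Here $k$ is the level at positive mass. The line generating the quotient has spin $(k-1)/2$, an integer as required. For even $k$, the group is $\mathrm{SO}(3)\times\mathrm{Spin}(16)$.

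## 5 Conclusions

We have shown that Chern–Simons gauge theories with compact group are closed under the sum over spin structures. The new group and level follow from the characteristic classes of one virtual bundle, and this bundle can be recovered from them. A double cover suffices only for orientable levels of rank divisible by 16. In every other case continuous gauge fields are necessary, and we have found their least number.

Combined with the Majorana–boson duality, the same construction gives a purely bosonic Lagrangian for the $\mathbb Z_2^f$ gauging of any gauge theory with fermions. The dualities (1.2) and (1.3) are the first instances of this rule.

Our bounds concern presentations that hold for each $G$-connection. A particular theory may have a smaller description after $G$ is integrated over, for example by level-rank duality. We have also restricted to oriented manifolds. The non-orientable case would require keeping track of the time-reversal anomaly in (2.6) and (4.1).

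## Appendix A: Twisted spin structures

Let $G_f$ be the extension of $G$ by fermion parity $z$, with class $\omega\in H^2(BG,\mathbb Z_2)$. Spinors are now defined by a $\mathrm{Spin}(3)\times_{\mathbb Z_2}G_f$ structure. This includes spin$_c$ connections, whose gauging is studied in [25].

Since $w_2(X)=0$, a twisted spin structure for a $G$-bundle $P$ exists if and only if $\omega(P)=0$. After fixing a lift of $P$ to $G_f$, twisted and ordinary spin structures are in one-to-one correspondence.

As levels we take virtual $\omega$-twisted real bundles $V$ on $B_G$. Their transition functions obey the cocycle condition up to the sign $\omega$, and their action is again (2.3). The fermions are in a representation $R$ of $G_f$ with $z=-1$. If $\omega\ne0$, all ranks are even, because the determinant of an odd-rank bundle would trivialize $\omega$.

We show that (3.4) and (4.2) still hold, with $\hat G$ an extension of $G$ by $\mathrm{Spin}(N)$.

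### A.1 The group and the level

For $N=r\bmod16$, $N\ge2$, define

$$H=\{(g,h)\in G_f\times\mathrm O(N):\det h=\det V(g)\}\big/\langle(z,-1)\rangle.$$

Then $U=V-W$ is an orientable twisted level of $H$, of rank $16m$.

Choose a real representation $Z_0$ of $G_f$ with $z=-1$, and put $Z=Z_0\otimes\mathbb R^{16j}$. On a finite complex, any twisted bundle is a summand of enough copies of $Z_0$. For large $j$, therefore, $E=U+Z$ is an actual twisted bundle, of some rank $16l$. After choosing an orientation, it has structure group $\mathrm{PSO}(16l)$.

Let $\mathrm{Ss}(16l)$ be the half-spin double cover of this group. Let $\hat G$ be the extension of $H$ defined by the obstruction to lifting $E$ to $\mathrm{Ss}(16l)$. On $\mathrm{SO}(N)$ this obstruction is $w_2(W)$, so the kernel of $\hat G\to G$ is $\mathrm{Spin}(N)$.

For a connected compact group, bosonic levels are the Weyl-invariant integer-valued quadratic forms on the cocharacter lattice [26]. For $\mathrm{Ss}(16l)$ this is the even lattice $D_{8l}^+$. The form $\frac12(c,c)$ therefore defines a level $\lambda_{\rm Ss}$, which pulls back to $\lambda$ on $\mathrm{Spin}(16l)$.

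The bundle $Z$ also has a half-spin structure. Indeed, $16j$ copies of a representation lift to the spin group, and $z$ is sent to a central element above $-1$. We define

$$\hat\lambda=\lambda_{\rm Ss}(E)-\lambda_{\rm Ss}(Z)\in H^4(B\hat G,\mathbb Z).$$

### A.2 The sum over lifts

We first prove (3.2) in this setting. If $\omega(P)=0$, fix a lift of $P$ to $G_f$. Then $E$ and $Z$ are ordinary oriented bundles, and their half-spin structures are spin structures. The argument of Section 3.1 applies unchanged.

If $\omega(P)\ne0$, the left side of (3.2) is an empty sum, and we must show that the right side vanishes. We may assume that a lift $\hat b$ exists. All other lifts are obtained by twisting it with $s\in H^1(X,\mathbb Z_2)$ in the center of $\mathrm{Ss}(16l)$.

The resulting change in the action does not depend on the connection. Moreover, an $\mathrm{Ss}(16l)$ bundle on $X$ reduces to the maximal torus, since its only invariant lies in $H^2(X,\mathbb Z_2)$ and lifts to an integer class. We can thus use a torus connection, with flux $c\in H^2(X,D_{8l}^+)$.

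The center is generated by $\exp(2\pi ie_1)$, where $e_1$ is the first coordinate vector. The twist adds a flat $\mathrm U(1)$ field with holonomy $(-1)^s$ along the lattice vector $2e_1$. The term quadratic in $s$ is twice a $\mathbb Z_2$-valued action, and so it vanishes. The linear term gives

$$\mathrm{CS}_{\hat\lambda}(\hat b\cdot s)-\mathrm{CS}_{\hat\lambda}(\hat b)=\pi\int_Xs\cup(2e_1,c)=\pi\int_Xs\cup\omega(P)\quad\bmod2\pi.$$

In the last step we used that $(2e_1,c)$ is odd exactly on the spinor coset of $D_{8l}^+$. Its reduction mod 2 is thus the obstruction to lifting $E$ to an orthogonal bundle, which is $\omega(P)$. The sum over $s$ vanishes, and (3.2) follows.

Equations (2.6) and (4.1) are needed only when $\omega(P)=0$, where they take their ordinary form. The derivations of (3.4) and (4.2) therefore carry over.

As an example, take $G_f=\mathrm{SU}(2)$ with $N_f$ Dirac doublets and a spin-$\mathrm{SU}(2)$ structure. The doublet is a twisted real bundle of rank four, and $V$ consists of $k$ copies of it. The bosonic dual is

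$$\frac{\mathrm{SU}(2)_k\times\mathrm{Spin}(N)_{-1}}{\mathbb Z_2}+N_f\ \phi\text{ in }(\mathbf 2,\mathbf N),\qquad N=4k\bmod16,\quad N\ge4N_f+2.$$

The quotient pairs the center of $\mathrm{SU}(2)$ with an element above $-1\in\mathrm{SO}(N)$. Its generating line has spin $k/4-N/16$, which is an integer.
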